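\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\sA}{\mathsf A}
\newcommand{\sC}{\mathsf C}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{The Geodesic Approximation\\ for Extremally Charged Dust in General Relativity}
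\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Dust whose charge equals its mass can rest in any shape, and its field is then a Majumdar--Papapetrou spacetime. In 1987 Ferrell and Eardley derived formally that slow motions of such matter are geodesics on the space of static solutions. We prove this for the Einstein--Maxwell--dust system, without symmetry and for fields of any strength. Solutions that start $\eps$-close to a static one exist for a time of order $\eps^{-1}$. If the data are matched to a geodesic, the solution follows it on this time scale up to an error $\cO(\eps)$.
\end{abstract}

\section{Introduction and Main Results}

A cloud of dust with equal densities of mass and charge is in equilibrium whatever its shape, because attraction and repulsion cancel. This remains true in general relativity. In geometric units such matter obeys the Einstein--Maxwell--dust system
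\begin{equation}\label{EMD}\tag{EMD}
\left.\begin{array}{c}
R_{\mu\nu}-\frac12Rg_{\mu\nu}=8\pi\sigma U_\mu U_\nu+2F_{\mu\lambda}F_\nu{}^\lambda-\frac12g_{\mu\nu}F_{\kappa\lambda}F^{\kappa\lambda},\\[1ex]
dF=0,\qquad\nabla_\nu F^{\mu\nu}=4\pi\sigma U^\mu,\qquad U^\nu\nabla_\nu U^\mu=F^\mu{}_\nu U^\nu.
\end{array}\right\}
\end{equation}
Here $g$ is the metric, $F$ the electromagnetic field, $\sigma\ge0$ the rest density and $U$ the four-velocity. We let $U$ be defined everywhere. Where $\sigma=0$ it describes test particles, which do not affect the other unknowns. Every nonnegative $\rho\in C_c^\infty(\R^3)$ gives a static solution
\begin{equation}\label{MP}
\begin{gathered}
g=-\psi_0^{-2}dt^2+\psi_0^2dx^2,\qquad F=d\psi_0^{-1}\wedge dt,\qquad\sigma=\psi_0^{-3}\rho,\\
\psi_0=1+|x|^{-1}*\rho,
\end{gathered}
\end{equation}
see \cite{Maj,Pap,Das}. These Majumdar--Papapetrou bodies can have arbitrarily large redshifts \cite{BW}.

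When a field theory has a family of static solutions of equal energy, Manton's principle \cite{Man} predicts that slow motions are geodesics of the metric which the kinetic energy induces on the family. Stuart proved this for vortices and monopoles \cite{St1,St2}, and Speight for wave maps on a torus \cite{Spe}. Gibbons and Ruback \cite{GR} applied the principle to widely separated extremal black holes. Ferrell and Eardley \cite{FE} treated strong fields. They computed the effective action for smooth extremal dust and then concentrated the dust into points; see also \cite[Sect.~2]{TF}. The approximation has since been used for the quantum mechanics of black holes \cite{TF,MiS}, for gravitational waveforms \cite{CHM}, and for the three-body problem \cite{KZ}.

In this gravitational setting the arguments have remained formal. They are examined critically in \cite{AKM}, and power counting in \cite{CHM} suggests an error of the order of the velocity. In spherical symmetry there are no waves and charged dust can be integrated \cite{Ori}; spherical perturbations of \eqref{MP} were studied linearly in \cite{AG} and numerically in \cite{VA}. Without symmetry we know of no error estimate, and of no proof that the true solution lives long enough for the matter to move appreciably. We supply both for smooth dust.

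To state the results we write
\begin{gather*}
g=-N^2dt^2+\gamma_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt),\\
\gamma=\psi^2h,\qquad\det h=1,\qquad N=\alpha\psi^{-1}.
\end{gather*}
Let $K=-(2N)^{-1}(\partial_t-\Lie_\beta)\gamma$. We use maximal slices and Dirac's gauge, as in \cite{BGGN}:
\begin{equation}\label{gauge}
\tr_\gamma K=0,\qquad\partial_jh^{ij}=0.
\end{equation}
Let $E_i$ be the electric field of the slices, $B^i=\frac12\epsilon^{ijk}F_{jk}$ the magnetic flux density, and $A$ the potential with $\curl A=B$, $\dv A=0$. We put
\begin{equation}\label{vars}
\begin{gathered}
u_i=U_i,\qquad\Gamma=(1+\gamma^{ij}u_iu_j)^{1/2},\qquad\rho=\psi^3\Gamma\sigma,\qquad p=u+A,\\
P=-2\psi K,\qquad\theta=E+\nabla\log\psi,\qquad W=(\nabla h,P,\theta,B).
\end{gathered}
\end{equation}
The solutions \eqref{MP} are exactly those with $W=0$ and $u=0$.

The effective equations arise if all fields depend on the slow time $\tau=\eps t$ and are expanded in $\eps$. The fields $\beta,A,u,P,B$ are odd under time reversal and start at order $\eps$. The even fields $\psi-\psi_0$, $h-\delta$, $\alpha-1$, $\theta$ start at order $\eps^2$. Write $(L\beta)_{ij}=\partial_i\beta^j+\partial_j\beta^i-\frac23\delta_{ij}\dv\beta$, and let $\PP$ be the projection onto divergence-free fields. At first order a pair $z=(\rho,p)$ determines decaying fields $\beta_1$ and $A_1$, with $\dv A_1=0$, through
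\begin{equation}\label{first}
\begin{gathered}
\dv P_1+16\pi\rho u_1-4\nabla\psi_0\times B_1=0,\\
\curl\big(\psi_0^{-2}B_1-\nabla\psi_0\times\beta_1\big)=4\pi\PP(\rho v),
\end{gathered}
\end{equation}
where
\[
P_1=-\psi_0^4L\beta_1,\qquad B_1=\curl A_1,\qquad u_1=p-A_1,\qquad v=\psi_0^{-3}u_1-\beta_1.
\]
We set $W_1=(0,P_1,0,B_1)$. At second order the evolution of $z$ appears:
\begin{equation}\label{FE}\tag{FE}
\left.\begin{array}{c}
\partial_\tau\rho+\dv(\rho v)=0,\qquad\partial_\tau p+v\cdot\nabla p=\cF,\\[1ex]
\cF=\frac32\psi_0^{-4}|u_1|^2\nabla\psi_0+u_{1j}\nabla\beta_1^j+v^j\nabla A_{1j}+\nabla\Phi,\\[1ex]
-\Delta\Phi=q_2-\dv(\beta_1\times B_1),\\[1ex]
q_2=\frac14\psi_0^{-5}|P_1|^2+\psi_0^{-3}|B_1|^2+6\pi\rho\psi_0^{-4}|u_1|^2.
\end{array}\right\}
\end{equation}
This is a geodesic equation on the space of placements of the dust. At a placement with density $\rho$, the squared length of a velocity field $v$ is
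\begin{equation}\label{metric}
\begin{gathered}
G_\rho(v)=\min_{\beta,\nu\in\dot H^1}\int\Big(\rho\psi_0^3|v+\beta|^2+\frac{\psi_0^2}{4\pi}|b|^2+\frac{\psi_0^4}{32\pi}|L\beta|^2\Big)dx,\\
b=\curl\big(|x|^{-1}*(\rho v)\big)+\nabla\psi_0\times\beta+\nabla\nu.
\end{gathered}
\end{equation}
Thus $\frac12G$ is the kinetic energy of the dust and of the first order fields. This is the prescription of \cite{FE} before the passage to point sources. Proposition \ref{limit} shows that \eqref{FE} is the geodesic equation of $G$ and that it is locally well posed.

Let $\cD$ be the space of smooth $\phi\in L^6(\R^3)$ with $\nabla\phi\in H^\infty=\bigcap_mH^m$. Initial data for \eqref{EMD} are called \emph{admissible} if they satisfy the constraints and \eqref{gauge}, and if
\[
0\le\rho\in C_c^\infty,\qquad\psi-1,\ h-\delta,\ u\in\cD,\qquad P,\theta,B\in H^\infty.
\]
A \emph{solution} satisfies \eqref{gauge} and is smooth in $t$ with values in these spaces, with $\alpha-1,\beta\in\cD$. The distance from the static family and the size of the density are measured by
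\[
X_m=\|W\|_{H^m}+\|\nabla u\|_{H^{m-1}},\qquad Y_m=1+\|\rho\|_{H^{m-1}}.
\]
The first theorem requires no preparation of the data.

\begin{theorem}\label{thm1}
For every $\Lambda\ge1$ there are $\eps_0,T_0,C>0$ with the following property. If $0<\eps\le\eps_0$ and admissible data satisfy
\[
\supp\rho\subset\{|x|\le\Lambda\},\qquad Y_4\le\Lambda,\qquad X_4\le\eps,
\]
then \eqref{EMD} has a solution with these data on $[0,T_0/\eps]$. On this interval $\supp\rho\subset\{|x|\le2\Lambda\}$, $Y_4\le2\Lambda$, and
\[
X_4+\|\nabla(\psi-\psi_0,\alpha,\beta)\|_{H^4}\le C\eps,
\]
where $\psi_0$ is computed from $\rho(t)$.
\end{theorem}

Next let $(\bar\rho,\bar p)$ be a smooth solution of \eqref{FE} on an arbitrary interval $[0,T]$, with $0\le\bar\rho\in C_c^\infty$ and $\bar p\in\cD$. Let $\bar W=W_1(\bar\rho,\bar p)$. A solution of \eqref{EMD} is compared with it by means of
\[
d_\eps(t)=\|\rho(t)-\bar\rho(\eps t)\|_{H^{-1}}+\|\eps^{-1}p(t)-\bar p(\eps t)\|_{L^2}+\|\eps^{-1}W(t)-\bar W(\eps t)\|_{L^2}.
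\]

\begin{theorem}\label{thm2}
Given $(\bar\rho,\bar p)$ and $\Lambda\ge1$, there are $\eps_0,C>0$ such that the following statements hold for $0<\eps\le\eps_0$.
\begin{itemize}
\item[(a)] If admissible data satisfy
\[
\supp\rho\subset\{|x|\le\Lambda\},\qquad Y_5\le\Lambda,\qquad X_5\le\Lambda\eps,\qquad d_\eps(0)\le\eps_0,
\]
then the solution of \eqref{EMD} exists on $[0,T/\eps]$, and there
\begin{equation}\label{mainest}
d_\eps(t)\le C\big(d_\eps(0)+\eps\big).
\end{equation}
\item[(b)] If $\Lambda$ is large enough in terms of $(\bar\rho,\bar p)(0)$, there exist such data with $\rho(0)=\bar\rho(0)$, $p(0)=\eps\bar p(0)$ and $d_\eps(0)\le C\eps$.
\end{itemize}
\end{theorem}

The density in these theorems may be large, and the flow may have vorticity. We have no uniform control of the constants as the density concentrates into points, so black holes themselves are not covered. For data that contain waves of size $\eps$ we claim only Theorem \ref{thm1}.

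The main difficulty is that the background has size one and changes by an amount of order one. Any term of the linearized equations that is merely estimated would therefore allow growth like $e^{C/\eps}$. In the variables \eqref{vars} all such terms cancel against a positive energy, provided the constraints are used. This energy is the quadratic part of the excess of mass over charge, which is nonnegative by \cite{GH}. We differentiate only along the dust flow and recover spatial derivatives from elliptic equations. This device was used for dust by Had\v zi\'c and Speck \cite{HS}, and a related scheme for singular limits with variable coefficients is due to M\'etivier and Schochet \cite{MeS}. The rate in \eqref{mainest} requires second order fields of finite energy. They exist because conservation of momentum removes a dipole term. Bauer \cite{Bau} used this mechanism to control the post-Newtonian field of the Vlasov--Nordstr\"om system at infinity, and the absence of dipole radiation in the present problem was noted formally in \cite{CHM}.

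Section \ref{prop} describes the structure of \eqref{EMD} and \eqref{FE}. The two theorems are proved in Sections \ref{pf1} and \ref{pf2}. Local existence in the gauge \eqref{gauge}, the second order fields, and the matched data are treated in Section \ref{app}.

\smallskip\noindent
{\bf Notation:} $\|\cdot\|$ is the norm of $L^2(\R^3)$. The space $\dot H^1$ consists of all $\phi\in L^6$ with $\nabla\phi\in L^2$, and its dual $\dot H^{-1}$ contains $L^{6/5}$. Differential operators, traces and products are Euclidean unless they carry a subscript. We write $\QQ=1-\PP=\nabla\Delta^{-1}\dv$ and $a\odot b=\frac12(a\otimes b+b\otimes a)$. The trace-free parts with respect to $\delta$ and $h$ are $[\,\cdot\,]^\circ$ and $[\,\cdot\,]^{\rm tf}$.

\section{Some properties of (\ref{EMD}) and (\ref{FE})}\label{prop}

We begin with the $3+1$ form of \eqref{EMD}. Put
\begin{gather*}
f=\alpha\theta-\nabla\alpha,\qquad e=h^{-1}(\psi\theta-\nabla\psi),\\
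w=\alpha\psi^{-3}\Gamma^{-1}h^{-1}u,\qquad V=w-\beta,\qquad D=\partial_t+V\cdot\nabla.
\end{gather*}
Then $\psi^{-1}f=NE-\nabla N$ is the force on a particle at rest, $e$ is the electric flux density, and $V$ is the coordinate velocity. Let $\partial_\perp=\partial_t-\Lie_\beta$. Here $\psi,h,P$ are tensor densities of weights $\frac13,-\frac23,\frac13$, and $\theta$ is differentiated as a one-form. The rules for a conformal change of metric give
\begin{gather*}
\big[\Ric_\gamma-N^{-1}\nabla_\gamma^2N+2E\otimes E\big]^{\rm tf}
=\Big[\Ric_h-\frac{\nabla_h^2\alpha}{\alpha}-\frac{4\nabla\psi\odot f}{\alpha\psi}+2\theta\otimes\theta\Big]^{\rm tf},\\
\psi^2\big(R_\gamma-2|E|_\gamma^2-4\dv_\gamma E\big)=R_h-4\dv_h\theta-2|\theta|_h^2.
\end{gather*}
With these identities the standard equations \cite{Gou} become the evolution equations
\begin{align}
\partial_\perp\psi&=0,\qquad\partial_\perp h=\alpha\psi^{-4}P,\label{eh}\\
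\partial_\perp P&=\alpha\psi^{-4}Ph^{-1}P+\big[-2\alpha\Ric_h+2\nabla_h^2\alpha+8\psi^{-1}\nabla\psi\odot f\notag\\
&\qquad-4\alpha\,\theta\otimes\theta-4\alpha\psi^{-2}hB\otimes hB+16\pi\alpha\rho\psi^{-3}\Gamma^{-1}u\otimes u\big]^{\rm tf},\label{eP}\\
\partial_\perp\theta&=\psi^{-1}h\big(\curl(\alpha\psi^{-2}hB)-4\pi\rho w\big)+\alpha\psi^{-5}Pe+\tfrac13\nabla\dv\beta,\label{eth}\\
\partial_tB&=-\curl(\psi^{-1}f+\beta\times B),\label{eB}\\
D\rho&=-\rho\dv V,\qquad Du=\psi^{-1}f+w\times B+\kappa,\label{eu}
\end{align}
where $\kappa=u_j\nabla\beta^j-(\Gamma-1)\nabla N-\frac{N}{2\Gamma}u_ju_k\nabla\gamma^{jk}$, and the constraints
\begin{gather}
\dv e=4\pi\rho,\qquad\dv B=0,\label{gauss}\\
\dv_hP+16\pi\rho u+4e\times B=0,\label{mom}\\
4\dv_h\theta=R_h-2|\theta|_h^2-\tfrac14\psi^{-4}|P|_h^2-2\psi^{-2}|B|_h^2-16\pi\rho\psi^{-1}(\Gamma-1).\label{ham}
\end{gather}
The conditions \eqref{gauge} are preserved in time. Together with Gauss' law this gives
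\begin{gather}
\dv_h(\psi^{-1}f)=-\psi^{-1}\langle f,\theta\rangle_h-\alpha q,\label{lapse}\\
h^{jk}\partial_j\partial_k\beta^i+\tfrac13h^{ij}\partial_j\dv\beta=-\partial_j(\alpha\psi^{-4}h^{ik}h^{jl}P_{kl}),\label{shift}
\end{gather}
with
\[
q=\tfrac14\psi^{-5}|P|_h^2+\psi^{-3}|B|_h^2+4\pi\rho\psi^{-2}(2\Gamma+1)(\Gamma-1)\Gamma^{-1}\ge0.
\]
By \eqref{eB} we have $\partial_tA=-\PP(\psi^{-1}f+\beta\times B)$. Hence
\begin{equation}\label{ep}
\begin{aligned}
Dp&=\kappa+V^j\nabla A_j+\QQ(\beta\times B)+\QQ(\psi^{-1}f),\\
\QQ(\psi^{-1}f)&=\QQ\big((\delta-h^{-1})\psi^{-1}f\big)-\nabla\Delta^{-1}\big(\psi^{-1}\langle f,\theta\rangle_h+\alpha q\big),
\end{aligned}
\end{equation}
where the second line is \eqref{lapse}. Thus $Dp$ is quadratic in the small fields.

Next we isolate the linear part of the system. Write $H_a=\partial_ah$ and $S=(W,\nabla\alpha,\nabla\beta)$. The letter $\fa$ stands for smooth functions of $(\psi,h,\alpha,u)$, and $\fa_0$ for those which vanish when $(h,\alpha,u)=(\delta,1,0)$. The coordinates are harmonic for $h$, and $\det h=1$. Therefore
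\begin{equation}\label{alg}
h^{aj}H_{aij}=0,\qquad h^{ij}H_{aij}=0,\qquad h^{ij}P_{ij}=0,
\end{equation}
and $-2\Ric_h=h^{ab}\partial_aH_b+\fa HH$, $R_h=\fa HH$. Inserting \eqref{ham} and \eqref{mom} into \eqref{lapse} and \eqref{shift} removes all derivatives of $W$:
\begin{equation}\label{nondiv}
\Big(h^{jk}\partial_j\partial_k\alpha,\ h^{jk}\partial_j\partial_k\beta+\tfrac13h^{-1}\nabla\dv\beta\Big)=\fa\cdot(S\nabla\psi,\ SS,\ \rho u).
\end{equation}
For arbitrary fields $W=(H,P,\theta,B)$, $u,\beta,n$ define
\begin{gather*}
\cL(W,u,\beta,n)=\begin{pmatrix}
\nabla(\psi^{-4}P+L\beta)\\
\partial_aH_a+\big[2\nabla^2n+8\psi^{-1}\nabla\psi\odot(\theta-\nabla n)\big]^\circ\\
J+\frac13\nabla\dv\beta\\
-\curl\big(\psi^{-1}(\theta-\nabla n)\big)
\end{pmatrix},\\
J=\psi^{-1}\curl(\psi^{-2}B)-4\pi\rho\psi^{-4}u-\psi^{-5}P\nabla\psi,\\
\cC(W,u)=\dv P+16\pi\rho u-4\nabla\psi\times B.
\end{gather*}
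Then \eqref{eh}--\eqref{eu} give
\begin{equation}\label{sys}
\begin{aligned}
DW&=\cL(W,u,\beta,\alpha-1)+(\sC^a-\sC_0^a)\partial_aW+Q,\\
Q&=\fa SS+\fa_0\cdot(S\nabla\psi,\ \rho u,\ \nabla^2\alpha,\ \nabla^2\beta),\\
Du&=\psi^{-1}(\theta-\nabla\alpha)+\fa_0\cdot(S,\ u\nabla\psi).
\end{aligned}
\end{equation}
The principal part is
\[
\sC^a\partial_aW=w\cdot\nabla W+\alpha\big(\psi^{-4}\nabla P,\ h^{ab}\partial_aH_b,\ \psi^{-3}h_{il}\epsilon^{ljk}h_{km}\partial_jB^m,\ -\psi^{-1}\curl\theta\big).
\]
The matrices $\sA\sC^a$ are symmetric if $\sA$ is defined by
\[
\sA W\cdot W=\tfrac18|H|_h^2+\tfrac18\psi^{-4}|P|_h^2+|\theta|_h^2+\psi^{-2}|B|_h^2.
\]
We write $\sA_0$ and $\sC_0^a$ for the values at $(h,\alpha,u)=(\delta,1,0)$. The following identity is the cancellation on which the paper rests.

\begin{lemma}\label{identity}
Let $\psi>0$, $\psi-1\in\cD$ and $\rho\in C_c^\infty$. For all $W\in H^\infty$ with $H_a$ and $P$ symmetric, and all $u,\beta,n\in\cD$,
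\begin{multline*}
\int\sA_0W\cdot\cL(W,u,\beta,n)+4\pi\rho\psi^{-4}u\cdot(\theta-\nabla n)\\
=\int\tfrac18H\cdot\nabla L\beta-\tfrac13\dv\theta\dv\beta-\tfrac14\psi^{-4}\nabla n\cdot\cC(W,u)\\
-\int\tfrac13\tr P\,\Big(\tfrac14\psi^{-4}\Delta n+\psi^{-5}\nabla\psi\cdot(\theta-\nabla n)\Big).
\end{multline*}
\end{lemma}

\begin{proof}
The terms $H\cdot\nabla(\psi^{-4}P)$ and $\psi^{-4}P\cdot\partial_aH_a$ cancel. The terms with $\beta$ and with $\tr P$ are those displayed on the right. After integrating the curl in the last row by parts, what remains is
\[
\int\theta\cdot J-(\theta-\nabla n)\cdot J+\tfrac14\psi^{-4}P\cdot\nabla^2n=\int\nabla n\cdot\Big(J-\tfrac14\dv(\psi^{-4}P)\Big).
\]
By the product rule,
\begin{equation}\label{J}
J=\curl(\psi^{-3}B)+\tfrac14\dv(\psi^{-4}P)-\tfrac14\psi^{-4}\cC(W,u).
\end{equation}
The curl is orthogonal to $\nabla n$.
\end{proof}

We turn to \eqref{FE}. Fix a closed ball. For $m\ge3$ let $\cZ^m$ be the Banach space of all $z=(\rho,p)$ such that $\rho\in H^{m-1}$ is supported in this ball, $p\in L^6$, and $\nabla p\in H^{m-1}$. Call a map on $\cZ^m$ \emph{regular} if it is smooth near the cone $\{\rho\ge0\}$, and if it and its derivatives are bounded on bounded subsets of the cone.

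\begin{proposition}\label{limit}
\begin{itemize}
\item[(a)] The system \eqref{first} has a unique solution in $\dot H^1$. The map $z\mapsto(\nabla\psi_0,\nabla\beta_1,\nabla A_1,\nabla\Phi,\cF)$ is regular from $\cZ^m$ to $H^m$.
\item[(b)] On bounded subsets of the cone in $\cZ^4$, differences satisfy
\[
\|(\nabla\delta\psi_0,\nabla\delta\beta_1,\nabla\delta A_1,\delta W_1,\delta\cF)\|+\|\delta v\|_{L^2+L^6}\le C\big(\|\delta\rho\|_{H^{-1}}+\|\delta p\|\big).
\]
The same bound holds for first variations.
\item[(c)] Data with $0\le\rho\in C_c^\infty$ and $p\in\cD$ launch a unique smooth local solution of \eqref{FE}.
\item[(d)] On $\supp\rho$ the system \eqref{FE} is the geodesic equation of $G$. For every $z$,
\begin{equation}\label{momcons}
\int\rho\cF\,dx=0.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
We omit the subscripts $0$ and $1$.

(a) Test the two equations \eqref{first} with $\beta$ and $4A$ and add. The mixed terms cancel, and
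\[
\int\tfrac12\psi^4|L\beta|^2+4\psi^{-2}|\curl A|^2+16\pi\rho\psi^{-3}|A|^2=16\pi\int\rho p\cdot(\psi^{-3}A-\beta).
\]
Since $\|L\beta\|^2\ge2\|\nabla\beta\|^2$, the bilinear form is coercive on $\dot H^1\times\PP\dot H^1$. It stays coercive near the cone, which is all that we use. The Lax--Milgram lemma and elliptic regularity give a solution with $\nabla(\beta,A)\in H^m$. The operator depends smoothly on $\rho$, hence so does its inverse. Finally $q_2\in H^{m-1}\cap L^{6/5}$ and $\beta\times B\in H^m$, which controls $\nabla\Phi$ and $\cF$.

(b) The supports lie in a fixed ball, so $\|\phi\,\delta\rho\|_{\dot H^{-1}}\le C\|\phi\|_{W^{1,\infty}}\|\delta\rho\|_{H^{-1}}$. This bounds $\nabla\delta\psi$. It also bounds the terms with $\delta\rho$ in the equations for $(\delta\beta,\delta A)$ and $\delta\Phi$. The other sources are bounded in $L^{6/5}$, or are derivatives of terms bounded in $L^2$, by H\"older's inequality and $\dot H^1\subset L^6$. Coercivity gives the estimates for $\delta\beta,\delta A,\delta\Phi$, and the remaining ones follow from the definitions.

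(c) Iterate the two linear transport equations, with $v$ and $\cF$ taken from the previous step. By (a) we have $\nabla v\in H^{m-1}$ and $\cF\in H^m$, so no derivative is lost. For a short time the iterates are bounded in $\cZ^4$, and by (b) they contract in $H^{-1}\times L^2$. For $m\ge5$ the estimates are linear in the $\cZ^m$-norm, so smoothness persists. Uniqueness follows from (b).

(d) The minimizer in \eqref{metric} is unique. Variation of $\nu$ gives $\dv(\psi^2b)=0$, so $\psi^2b=B=\curl A$. Taking the curl of the definition of $b$ gives the second equation of \eqref{first}. Variation of $\beta$ gives the first, with $p=\psi^3(v+\beta)+A$.

When we vary $(\rho,v)$ we may keep $(\beta,\nu)$ fixed. The variation of $|x|^{-1}*(\rho v)$ contributes $\int A\cdot\delta(\rho v)$ to $\frac12\delta G$. The variation of $\psi$ contributes
\[
\frac1{4\pi}\int\delta\psi\,\big(q_2-\dv(\beta\times B)\big)=\int\Phi\,\delta\rho.
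\]
Therefore
\[
\tfrac12\delta G=\int\rho p\cdot\delta v+\ell\,\delta\rho,\qquad\ell=\tfrac12\psi^{-3}|u|^2+A\cdot v+\Phi,
\]
and differentiating $\ell$ shows that $\cF=\nabla\ell-p_j\nabla v^j$. A displacement $\xi$ of the particle paths induces $\delta\rho=-\dv(\rho\xi)$ and $\delta v=\partial_\tau\xi+v\cdot\nabla\xi-\xi\cdot\nabla v$. So $\int G\,d\tau$ is stationary if and only if $\rho(\partial_\tau p+v\cdot\nabla p-\cF)=0$. Finally $G$ is invariant under translations, which gives $0=\int\rho p_j\nabla v^j+\ell\nabla\rho=-\int\rho\cF$.
\end{proof}

The last fact we need is proved in Section \ref{app-local}.

\begin{proposition}\label{local}
There is an absolute constant $c_0>0$ such that all admissible data with $\|h-\delta\|_{L^\infty}\le c_0$ launch a solution of \eqref{EMD} on some interval $[-t_0,t_0]$.
\end{proposition}

\section{Proof of Theorem \ref{thm1}}\label{pf1}

Fix $M\ge1$. We consider a solution on a time interval on which
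\begin{equation}\label{hyp}
\supp\rho\subset\{|x|\le M\},\qquad Y_4\le M,\qquad X_4\le c.
\end{equation}
The small constant $c$ depends only on $M$. For $m\ge4$ put $m_*=\max\{m-1,4\}$ and
\[
Z_4=X_4,\qquad Z_m=X_m+X_{m-1}Y_m\quad(m\ge5).
\]
In this section the constant in $\lesssim$ may depend on $m$, on $M$, and on an upper bound for $X_{m_*}+Y_{m_*}$.

Products are estimated by the following rules. The operator $D$ acts on components. It is a derivation, and $[D,\partial_i]=-\partial_iV^k\partial_k$. So $[D^j,\nabla]\phi$ is a sum of terms
\begin{equation}\label{comm}
\nabla D^{i_1}V\cdots\nabla D^{i_s}V\;\nabla D^i\phi,\qquad s\ge1,\quad i_1+\dots+i_s+s+i=j.
\end{equation}
In a product we put the factor of highest order in $L^2$ and the others in $L^\infty$. For balanced products we use $L^6\times L^3$. We also use $L^6\times L^3$ if the highest factor is $D^j$ of one of $\psi,h,\alpha,\beta,u$ without a spatial derivative. A product with two square integrable factors, or with a factor $\rho$, is bounded in $L^{6/5}$ as well. For $m\ge5$, every product below contains at most one factor that is not already controlled at level $m-1$. This makes the estimates linear in $Z_m$.

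First we bound the gauge fields and the time derivatives.

\begin{lemma}\label{timeder}
For $m\ge4$ we have $\|\nabla(\psi-\psi_0)\|_{H^m}+\|\nabla V\|_{H^{m-1}}\lesssim Z_m$, and
\begin{align}
\|D^jS\|_{H^{m-j}}+\|\nabla^2D^j(\alpha,\beta)\|&\lesssim Z_m\qquad(0\le j\le m),\label{A1}\\
\|D^j(\rho,\nabla\psi,\nabla u,\nabla V)\|_{H^{m-j}}&\lesssim Z_m\qquad(1\le j\le m).\label{A2}
\end{align}
\end{lemma}

\begin{proof}
Note that $\psi_0\ge1$ and $\|\nabla\psi_0\|_{H^m}\lesssim Y_m$. By \eqref{gauss}, $\phi=\psi-\psi_0$ solves
\begin{equation}\label{psieq}
-\dv_h(\nabla\phi-\phi\theta)=\dv\big((h^{-1}-\delta)\nabla\psi_0-\psi_0h^{-1}\theta\big).
\end{equation}
For small $c$ the operator on the left is coercive on $\dot H^1$. Hence $\|\nabla\phi\|_{H^m}\lesssim Z_m$, and in particular $\psi\ge\frac12$. Equation \eqref{lapse} is linear in $\alpha$, with quadratic form $\int\psi^{-1}|\nabla\phi-\phi\theta|_h^2+q\phi^2$. The operator in \eqref{shift} is in divergence form by \eqref{gauge}, and it is close to $\dv L$. Both are therefore coercive on $\dot H^1$. In all three cases higher derivatives are bounded by differentiating the equation and using the same $\dot H^1$ estimate, so $c$ does not depend on $m$. This gives the bounds for $S$ and $\nabla V$.

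Let $1\le j\le m$. Suppose that \eqref{A2} and the first bound in \eqref{A1} hold with fewer than $j$ factors $D$. Apply $D^{j-1}$ to the equation for $W$ in \eqref{sys}, and to
\begin{gather*}
D\rho=-\rho\dv V,\qquad D\nabla u=\nabla Du-\nabla V\nabla u,\\
D\nabla\psi=\nabla\big(w\cdot\nabla\psi+\tfrac13\psi\dv\beta\big)-\nabla V\nabla\psi,
\end{gather*}
with $Du$ taken from \eqref{sys}. The highest factors on the right are $\nabla D^{j-1}(S,\nabla\psi)$ and $D^{j-1}(\rho,\nabla u)$. They are bounded in $H^{m-j}$, and every term contains a small factor. This proves the bounds for $D^j(W,\rho,\nabla u,\nabla\psi)$.

Now apply $D^j$ to \eqref{lapse} and \eqref{shift}, keeping the divergence form. Then $D^j\alpha$ and $D^j\beta$ solve the same coercive equations. The sources have the form $\dv T+T'$ with $T\in H^{m-j}$ and $T'\in H^{m-j}\cap L^{6/5}$, of norm $\lesssim Z_m$. Indeed, by \eqref{comm} they involve only $D^j(W,\rho,\psi,h,u)$ and quantities with fewer factors $D$. This bounds $D^j\nabla(\alpha,\beta)$, and then $D^j\nabla V$, which completes the induction.

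Finally apply $D^j$ to \eqref{nondiv}. The right side is $\lesssim Z_m$ in $L^2$. So are the commutators, whose highest factors are $\nabla^2D^{j-1}(V,\alpha,\beta)$. As $h$ is close to $\delta$, the second bound in \eqref{A1} follows.
\end{proof}

The next estimate will be used both here and in Section \ref{pf2}. Let $\hat W=(\hat H,\hat P,\hat\theta,\hat B)$ be smooth in $t$ with values in $H^\infty$, and let $\hat u,\hat\beta,\hat n,\hat k$ be smooth with values in $\cD$. The tensors $\hat H_a,\hat P,\hat k$ are symmetric. Define
\begin{gather*}
\cE[\hat W,\hat u]=\int\sA\hat W\cdot\hat W+4\pi\rho\psi^{-3}|\hat u|^2,\\
\mathfrak m=\|\hat W\|+\|\nabla\hat u\|+\|\nabla(\hat\beta,\hat n)\|_{H^1},
\end{gather*}
and the defect
\begin{align*}
\mathfrak d={}&\|D\hat W-\cL(\hat W,\hat u,\hat\beta,\hat n)-(\sC^a-\sC_0^a)\partial_a\hat W\|+\big\|\sqrt\rho\,\big(D\hat u-\psi^{-1}(\hat\theta-\nabla\hat n)\big)\big\|\\
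&+\|(\hat H-\nabla\hat k,\ \dv\hat k,\ \nabla\tr\hat k,\ \tr\hat P)\|+\|(\dv\hat\theta,\ \cC(\hat W,\hat u))\|_{H^{-1}}.
\end{align*}
All coefficients are those of the given solution.

\begin{lemma}\label{energy}
We have $\big|\frac d{dt}\cE[\hat W,\hat u]\big|\le C(M)\,(X_4\mathfrak m^2+\mathfrak d\,\mathfrak m)$.
\end{lemma}

\begin{proof}
We use $\frac d{dt}\int\phi=\int D\phi+\phi\dv V$. The functions $\dv V$, $D\sA$ and $D(\rho\psi^{-3})$ are $\cO(X_4)$ in $L^\infty$. The symmetric matrices $\sA\sC^a-\sA_0\sC_0^a$ are $\cO(X_4)$ in $W^{1,\infty}$, so their contribution is $\cO(X_4\mathfrak m^2)$ after an integration by parts. Moreover $\sA-\sA_0=\cO(X_4)$ and $\|\cL(\hat W,\hat u,\hat\beta,\hat n)-\sC_0^a\partial_a\hat W\|\le C\mathfrak m$. Up to the permitted errors, $\frac12\frac d{dt}\cE$ is therefore the left side in Lemma \ref{identity}. On the right side we replace $\hat H$ by $\nabla\hat k$ and use
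\[
\int\nabla\hat k\cdot\nabla L\hat\beta=\int2\dv\hat k\cdot\Delta\hat\beta-\tfrac23\nabla\tr\hat k\cdot\nabla\dv\hat\beta.
\]
Each term is then bounded by $C\mathfrak d\,\mathfrak m$.
\end{proof}

We now define
\[
\cE_m=\sum_{j=0}^m\cE[D^jW,D^ju]+\|\nabla p\|_{H^{m-1}}^2.
\]

\begin{lemma}\label{apriori}
For $m\ge4$,
\begin{equation}\label{growth}
\cE_m^{1/2}\lesssim Z_m,\qquad\Big|\frac d{dt}\cE_m\Big|\lesssim X_{m_*}Z_m^2,\qquad\Big|\frac d{dt}Y_m\Big|\lesssim Z_m.
\end{equation}
Conversely,
\begin{equation}\label{coerc}
X_4\lesssim\cE_4^{1/2},\qquad Z_m\lesssim\cE_m^{1/2}+X_{m-1}Y_m\quad(m\ge5).
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{timeder}. For $j\le m$ apply Lemma \ref{energy} to
\[
(\hat W,\hat u,\hat\beta,\hat n,\hat k)=D^j(W,u,\beta,\alpha-1,h-\delta).
\]
Then $\mathfrak m\lesssim Z_m$. To estimate $\mathfrak d$, apply $D^j$ to \eqref{sys}, to $H=\nabla h$, and to \eqref{alg}, \eqref{mom}, \eqref{ham}. Four kinds of terms occur.
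\begin{itemize}
\item[(i)] Derivatives of the quadratic terms that contain no derivative of $W$. The worst is $\fa_0\nabla^2D^m(\alpha,\beta)$, which is covered by \eqref{A1}.
\item[(ii)] Terms in which at least one $D$ falls on $\sC^a$, $h$, $\psi$, $\nabla\psi$ or $\rho$. By \eqref{A1} and \eqref{A2} the differentiated coefficient is small, so these terms are quadratic too.
\item[(iii)] Commutators \eqref{comm}. Their highest factors are $\nabla D^{m-1}W$ and $\nabla^2D^{m-1}(V,\alpha,\beta)$.
\item[(iv)] The terms $(h^{-1}-\delta)\nabla D^j(\theta,P)$ from \eqref{ham} and \eqref{mom}. These are needed only in $H^{-1}$.
\end{itemize}
Each is $\lesssim X_{m_*}Z_m$ in the required norm. Hence $\mathfrak d\lesssim X_{m_*}Z_m$. The right side of \eqref{ep} is also $\lesssim X_{m_*}Z_m$ in $H^m$. The usual $H^{m-1}$ estimate for transport equations, applied to $\nabla p$ and to $\rho$, completes the proof of \eqref{growth}.

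For \eqref{coerc} we use the elliptic estimate
\begin{equation}\label{ell}
\|\nabla\hat W\|\lesssim\|\sC^a\partial_a\hat W\|+\|\partial_a\hat H_b-\partial_b\hat H_a\|+\|h^{ab}\partial_a\hat\theta_b\|+\|\dv\hat B\|.
\end{equation}
If $(h,\alpha,u)=(\delta,1,0)$, the right side controls $\nabla\hat P$ and the divergence and curl of $\hat H$, $\hat\theta$ and $\hat B$. So \eqref{ell} holds in that case, and it persists for small $c$.

Let $m\ge5$ and $\Xi=\cE_m^{1/2}+X_{m-1}Y_m$. From $u=p-A$ we get $\|\nabla u\|_{H^{m-1}}\lesssim\Xi$. Apply $\nabla^lD^j$ with $l+j\le m-1$ to \eqref{nondiv}. Apart from the principal part, every term is controlled by Lemma \ref{timeder} at level $m-1$, except possibly for one factor $\nabla^{m-1}\rho$ or $\nabla^mu$. Hence
\[
\|\nabla^2D^j(\alpha,\beta)\|_{H^{m-1-j}}\lesssim\Xi.
\]
Apply the same derivatives to the equation for $W$ in \eqref{sys}, to $\partial_aH_b=\partial_bH_a$, to \eqref{ham}, and to $\dv B=0$. Then \eqref{ell} gives
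\[
\|D^jW\|_{H^{m-j}}\lesssim\|D^{j+1}W\|_{H^{m-j-1}}+\Xi\qquad(0\le j\le m-1).
\]
Since $\|D^mW\|\lesssim\Xi$, descending induction on $j$ yields $X_m\lesssim\Xi$.

For $m=4$ all quadratic terms and commutators are $\lesssim X_4^2$ by Lemma \ref{timeder}. Put $s_i=\sum_{j\le i}\|D^jS\|_{H^{i-j}}$. The divergence forms \eqref{lapse} and \eqref{shift} give
\[
s_i\lesssim\sum_{j\le i}\|D^jW\|_{H^{i-j}}+X_4^2,\qquad\text{so that}\qquad s_0\lesssim\cE_4^{1/2}+X_4^2.
\]
Now repeat the preceding argument with $i=1,\dots,4$ in place of $m$. We have $\|\nabla u\|_{H^{i-1}}\lesssim\cE_4^{1/2}+s_{i-1}$. The linear terms of lower order are derivatives of $S\nabla\psi$ and $\rho u$. After $Du$ is replaced by means of \eqref{sys}, they are bounded by $s_{i-1}+\|\nabla u\|_{H^{i-1}}+X_4^2$. Thus $s_i\lesssim\cE_4^{1/2}+s_{i-1}+X_4^2$. It follows that $X_4\lesssim\cE_4^{1/2}+X_4^2$, and the last term is absorbed for small $c$.
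\end{proof}

A solution can be continued as long as \eqref{hyp} holds. Indeed, suppose that \eqref{hyp} holds on $[0,t_*)$ with $t_*<\infty$. By Lemma \ref{apriori}, Gronwall's inequality for $\cE_m+Y_m^2$, and induction on $m$, all $X_m$ and $Y_m$ are bounded there. By Lemma \ref{timeder} the solution extends smoothly to $t_*$, where it defines admissible data. Proposition \ref{local} gives a solution with these data. The two solutions join smoothly, because the equations determine $\alpha$, $\beta$ and all time derivatives at $t_*$.

To finish, take $M=2\Lambda$. While \eqref{hyp} holds we have
\[
X_4\lesssim\cE_4^{1/2},\qquad\Big|\frac d{dt}\cE_4\Big|\lesssim\cE_4^{3/2},\qquad\Big|\frac d{dt}Y_4\Big|+\|V\|_{L^\infty}\lesssim\cE_4^{1/2},
\]
and $\cE_4(0)\lesssim\eps^2$. If $T_0$ is small, then $X_4\lesssim\eps$ for $t\le T_0/\eps$. Moreover $Y_4$ and the radius of the support increase by less than $\Lambda$. For small $\eps_0$ this improves \eqref{hyp}. The theorem follows by continuity and Lemma \ref{timeder}.\hfill$\Box$

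\section{Proof of Theorem \ref{thm2}}\label{pf2}

Part (b) is proved in Section \ref{app-data}. For (a) we compare $W$ with the slow fields generated by the exact pair $z=(\rho,p)$. This will show that $z$ nearly solves \eqref{FE}.

For a function of $z$, a dot denotes its derivative along the vector field of \eqref{FE}. So $\dot\rho=-\dv(\rho v)$ and $\dot p=\cF-v\cdot\nabla p$. The first order fields are linear in $p$, and a dot raises the degree in $p$ by one. The following lemma is proved in Section \ref{app-second}.

\begin{lemma}\label{second}
There is a regular map $z\mapsto(\nabla k_2,\theta_2,\nabla n_2)$ from $\cZ^4$ to $H^2$, quadratic in $p$, with $k_2,n_2\in\dot H^1$, which has the following properties for smooth $z$ with $\rho\ge0$. The tensor $k_2$ is symmetric, and $\dv k_2=0$, $\tr k_2=0$. Put $W_2=(\nabla k_2,0,\theta_2,0)$, substitute
\[
\psi=\psi_0,\quad h=\delta+k_2,\quad\alpha=1+n_2,\quad\beta=\beta_1,\quad u=u_1,\quad W=W_1+W_2,
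\]
and replace $\partial_t$ by the dot. Then \eqref{sys}, \eqref{mom} and \eqref{ham} hold up to terms of degree at least three in $p$.
\end{lemma}

Choose $M$ to exceed by at least $2$ the radius of the support of $\bar\rho$ on $[0,T]$ and each of the numbers
\[
\Lambda+T(1+\sup|\bar v|),\qquad1+\sup\|\bar\rho\|_{H^3},\qquad\sup\big(\|\bar W\|_{H^4}+\|\nabla\bar u_1\|_{H^3}\big).
\]
Consider the largest interval $I\subset[0,T/\eps]$ starting at $0$ on which the solution exists and
\begin{equation}\label{boot}
\supp\rho\subset\{|x|\le M\},\qquad Y_4\le M,\qquad X_4\le M\eps.
\end{equation}
For small $\eps$ this implies \eqref{hyp}. From now on constants depend on $M$, $T$ and $(\bar\rho,\bar p)$. By Lemma \ref{apriori} the function $y=\cE_5+\eps^2Y_5^2$ satisfies $y'\lesssim\eps y$ and $y(0)\lesssim\eps^2$. Hence
\begin{equation}\label{high}
X_5\lesssim\eps,\qquad Y_5\lesssim1\qquad\text{on }I.
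\end{equation}

Evaluate the first and second order fields at $z=(\rho,p)(t)$. They are $\cO(\eps)$ and $\cO(\eps^2)$, respectively. Put
\begin{gather*}
\hat W=W-W_1-W_2,\qquad\hat u=u-u_1=A_1-A,\qquad\hat\beta=\beta-\beta_1,\\
\hat n=\alpha-1-n_2,\qquad\hat k=h-\delta-k_2,\qquad r=\|\hat W\|+\eps^2.
\end{gather*}

\emph{Step 1: the elliptic fields.} We claim that
\begin{equation}\label{diffs}
\|(\nabla h,\theta,\nabla(\psi-\psi_0),\nabla\hat u)\|+\|\nabla(\alpha,\hat\beta)\|_{H^1}+\|V-v\|_{L^6}\lesssim r.
\end{equation}
For $\nabla h$, $\theta$ and $\nabla\hat u$ this is immediate. For $\psi-\psi_0$ it follows from \eqref{psieq}, and for $\alpha$ from \eqref{lapse} and \eqref{ham}. By \eqref{high}, the product of one of these even fields with any small field is $\cO(\eps r)$ in $L^2$, as long as one of the two factors is square integrable. Subtracting $\dv L\beta_1=-\dv(\psi_0^{-4}P_1)$ from \eqref{shift} therefore gives $\|\nabla\hat\beta\|\lesssim r$. If we also use \eqref{mom} and \eqref{first}, we find
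\[
\dv L\hat\beta=\psi_0^{-4}\big(16\pi\rho\hat u-4\nabla\psi_0\times\hat B\big)+4\psi_0^{-5}\hat P\nabla\psi_0+\cO(\eps r)\qquad\text{in }L^2.
\]
So $\|\nabla^2\hat\beta\|\lesssim r$. The bound for $V-v$ now follows from the definitions.

\emph{Step 2: the slow variables.} On the right side of \eqref{ep} we replace the even fields by their static values and the odd fields by the first order ones. By \eqref{diffs} this changes it by $\cO(\eps r)$ in $L^2$; under $\nabla\Delta^{-1}$ we estimate in $L^{6/5}$. Terms of degree three and higher are $\cO(\eps^3)$, and $\eps^3\le\eps r$. The terms of degree two add up to $\cF$. Consequently
\begin{equation}\label{slow}
\|\partial_t\rho-\dot\rho\|_{H^{-1}}\lesssim r,\qquad\|\partial_tp-\dot p\|\lesssim\eps r.
\end{equation}
Since $W_1$ and $A_1$ are linear in $p=\cO(\eps)$, Proposition \ref{limit}(b) yields
\begin{equation}\label{dW1}
\|\partial_tW_1-\dot W_1\|+\|\nabla(\partial_tA_1-\dot A_1)\|\lesssim\eps r.
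\end{equation}
By \eqref{eu}, \eqref{ep} and \eqref{high}, $\partial_t(\rho,p/\eps)$ is $\cO(\eps)$ in $\cZ^4$. As $W_2$ is regular and quadratic in $p$,
\begin{equation}\label{dW2}
\|\partial_tW_2\|\lesssim\eps^3.
\end{equation}

\emph{Step 3: the remainder $\hat W$.} We apply Lemma \ref{energy}. By \eqref{diffs} we have $\mathfrak m\lesssim r$. By \eqref{sys}, the first term of $\mathfrak d$ is the norm of
\[
\cL(W_1+W_2,u_1,\beta_1,n_2)+(\sC^a-\sC_0^a)\partial_a(W_1+W_2)+Q-D(W_1+W_2).
\]
No derivative of the exact $W$ occurs here. In $Q$, in $V$ and in the coefficients we replace the exact fields by those of Lemma \ref{second}, and we replace $\partial_t(W_1+W_2)$ by $\dot W_1$. By \eqref{diffs}, \eqref{dW1} and \eqref{dW2} the error is $\cO(\eps r)$. What remains is $\cO(\eps^3)$ by Lemma \ref{second}.

The same substitution bounds the terms of $\mathfrak d$ that involve $D\hat u$, $\dv\hat\theta$ and $\cC$. Furthermore $\hat H=\nabla\hat k$. The quantities $\dv\hat k$, $\nabla\tr\hat k$ and $\tr\hat P$ are $\cO(\eps r)$ by \eqref{alg}, because $k_2$ is transverse and traceless and $\tr P_1=0$. Altogether $\mathfrak d\lesssim\eps r$, so that
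\[
\Big|\frac d{dt}\cE[\hat W,\hat u]\Big|\lesssim\eps r^2.
\]
The quantity $\cE[\hat W,\hat u]+\eps^4$ is comparable to $r^2$, and $\eps t\le T$. Gronwall's inequality and Proposition \ref{limit}(b) give
\begin{equation}\label{rbound}
r(t)\lesssim r(0)\lesssim\eps\eta\quad\text{on }I,\qquad\eta:=d_\eps(0)+\eps.
\end{equation}

\emph{Step 4: comparison with the geodesic.} Regard $(\rho,p/\eps)$ as a function of $\tau=\eps t$, and let $\delta$ denote differences from $(\bar\rho,\bar p)$. By \eqref{slow} and \eqref{rbound},
\begin{align*}
\partial_\tau\delta\rho+\dv(\bar v\,\delta\rho)&=-\dv(\rho\,\delta v)+\cO(\eta)&&\text{in }H^{-1},\\
\partial_\tau\delta p+\bar v\cdot\nabla\delta p&=-\delta v\cdot\nabla(p/\eps)+\delta\cF+\cO(\eta)&&\text{in }L^2.
\end{align*}
Transport by the smooth field $\bar v$ is bounded on both spaces. By Proposition \ref{limit}(b) the right sides are $\lesssim\|\delta\rho\|_{H^{-1}}+\|\delta p\|+\eta$. Gronwall's inequality gives $\|\delta\rho\|_{H^{-1}}+\|\delta p\|\lesssim\eta$. Since
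\[
\eps^{-1}W-\bar W=\delta W_1+\eps^{-1}(\hat W+W_2),
\]
this proves \eqref{mainest} on $I$.

Finally we interpolate between \eqref{mainest} and \eqref{high}:
\[
\|\delta\rho\|_{H^3}+\|\delta p\|_{H^4}+\|\eps^{-1}W-\bar W\|_{H^4}\lesssim\eta^{1/5}.
\]
In the same way \eqref{diffs}, \eqref{rbound} and \eqref{high} show that $\|\eps^{-1}V-\bar v\|_{L^\infty}\le1$ for small $\eta$. Hence, if $\eps_0$ is small, \eqref{boot} holds on $I$ with $M-1$ in place of $M$. The continuation argument of Section \ref{pf1} then shows that $I=[0,T/\eps]$.\hfill$\Box$

\section{Appendix}\label{app}

\subsection{Local existence}\label{app-local}

We prove Proposition \ref{local} by solving in wave coordinates and then changing the gauge. Two known results are used. First, smooth data for \eqref{EMD} with a nonnegative density of compact support have a smooth local development, which is geometrically unique \cite{CBF}. Second, the source-free Einstein--Maxwell equations in wave coordinates are a quasilinear hyperbolic system that propagates the gauge condition and the constraints \cite{CB}. The usual energy method solves this system on a slab when initially $g$ differs from the Minkowski metric by an element of $\cD$ and $\partial g,F\in H^\infty$.

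Apply the first result on a large ball and the second outside $\supp\rho$, both in wave coordinates with initial lapse $1$ and shift $0$. For a short time the solutions agree on the overlap. Extend $U$ by solving its transport equation. We obtain a solution on a slab for which $\partial g,F\in H^\infty$ and $u\in\cD$ depend smoothly on $t$.

Let $\chi$ be the mean curvature of its slices. Then $\chi(0)=0$ and
\[
\partial_t\chi=\beta\cdot\nabla\chi-\Delta_\gamma N+N\big(|K|_\gamma^2+R_{\perp\perp}\big)=\partial_iT^i+T^0,
\]
where $R_{\perp\perp}$ is the normal component of the Ricci tensor. Here $T^i\in L^2$ and $T^0\in L^{6/5}$, and the same holds for all their derivatives. For $\phi$ small in $\dot H^1\cap\dot H^4$ it follows that
\[
\chi(t+\phi,x)=\partial_i\int_0^{t+\phi}T^i\,ds-T^i(t+\phi,x)\,\partial_i\phi+\int_0^{t+\phi}T^0\,ds
\]
lies in $\dot H^{-1}\cap H^2$. The mean curvature of the graph $\{(t+\phi(x),x)\}$ differs from this function by terms of the types $\nabla^2\phi$ and $\partial g\,\nabla\phi$, with coefficients that are smooth functions of $g$ and $\nabla\phi$. It is thus a smooth function of $(t,\phi)$ with values in $\dot H^{-1}\cap H^2$.

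Its derivative in $\phi$ at $(0,0)$ is $-\Delta_\gamma+|K|_\gamma^2+R_{\perp\perp}$. This operator is an isomorphism because $R_{\perp\perp}\ge0$. The implicit function theorem gives maximal graphs $\phi(t)$ with $\phi(0)=0$. The function $1+\partial_t\phi(0)$ is annihilated by the operator and tends to $1$ at infinity. By the maximum principle it has a positive lower bound, so the graphs form a foliation.

Let $\tilde h(t)$ be the unimodular part of the metric on the new slices, in the coordinates $x$. Then $\tilde h(t)-h(0)\in H^\infty$. Coordinates $y=x+\xi(t,x)$ satisfy Dirac's condition exactly when
\[
\partial_j\Big((\det\nabla y)^{1/3}\,\tilde h^{jk}\partial_ky^i\Big)=0.
\]
The linearization at $t=0$, $\xi=0$ is the operator in \eqref{shift}. For small $c_0$ it is an isomorphism from $\dot H^1\cap\dot H^4$ to $\dot H^{-1}\cap H^2$, so the implicit function theorem applies again. By elliptic regularity $\phi$ and $\xi$ are smooth in $t$ with values in $\cD$. The transformed solution therefore has the required regularity.\hfill$\Box$

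\subsection{The second order fields}\label{app-second}

We prove Lemma \ref{second}, again omitting the subscripts $0$ and $1$. By parity, the equations for $H$ and $\theta$ and the constraint \eqref{mom} contain only odd degrees in $p$. The equations for $P,B,u$ and the constraint \eqref{ham} contain only even degrees.

\emph{Degree one.} The equation for $H$ holds because $\psi^{-4}P+L\beta=0$, and \eqref{mom} holds by \eqref{first}. For $\theta$ we must show that $\Upsilon=J+\frac13\nabla\dv\beta$ vanishes. On the one hand, \eqref{J} gives
\[
\Upsilon=\curl\big(\psi^{-3}B+\tfrac14\curl\beta\big).
\]
On the other hand, $4\pi\PP(\rho v)=4\pi\rho v-\nabla\dot\psi$, with $\dot\psi\in H^1$, and
\[
\curl(\nabla\psi\times\beta)=\nabla\psi\dv\beta+4\pi\rho\beta+(\beta\cdot\nabla)\nabla\psi-(\nabla\psi\cdot\nabla)\beta.
\]
Inserting the second equation of \eqref{first} into the definition of $J$ therefore yields
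\[
\psi\Upsilon=\nabla\big(\beta\cdot\nabla\psi+\tfrac13\psi\dv\beta-\dot\psi\big).
\]
A curl is orthogonal to a gradient, so $\int\psi|\Upsilon|^2=0$. Hence $\Upsilon=0$, and
\begin{equation}\label{two}
\curl\big(\psi^{-3}B+\tfrac14\curl\beta\big)=0,\qquad\dot\psi=\beta\cdot\nabla\psi+\tfrac13\psi\dv\beta.
\end{equation}

\emph{Square integrability of $\dot\beta$ and $\dot A$.} We have $\nabla\psi\times B=-4\pi\rho A+\dv T$, where $T=(A\cdot\nabla\psi)\delta-2A\odot\nabla\psi$. Thus \eqref{first} and \eqref{two} give
\begin{gather*}
\dv L\beta=16\pi\rho p-\dv\big((\psi^4-1)L\beta+4T\big),\\
A=-\tfrac14\PP\beta-\Delta^{-1}\curl\big((1-\psi^{-3})B\big).
\end{gather*}
Now $|\psi-1|\le C(1+|x|)^{-1}$ and $|\nabla\psi|\le C(1+|x|)^{-2}$. By Hardy's inequality, multiplication by $|x|^{-1}$ maps $\dot H^1$ to $L^2$, and $L^2$ to $\dot H^{-1}$. So $(\psi^4-1)L\beta$, $T$ and $(1-\psi^{-3})B$ lie in $\dot H^{-1}$. It follows that
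\[
\beta-16\pi(\dv L)^{-1}(\rho p)\qquad\text{and}\qquad A+\tfrac14\PP\beta
\]
are regular maps from $\cZ^3$ to $L^2$. The map $z\mapsto\dot z$ is regular from $\cZ^4$ to $\cZ^3$.

The function $(\rho p)^{\textstyle\cdot}=\rho\cF-\partial_j(\rho v^jp)$ has compact support, and by \eqref{momcons} its integral vanishes. Its Fourier transform is therefore $\cO(|\xi|)$, and $(\dv L)^{-1}$ maps it into $L^2$. Together with Proposition \ref{limit}(a), this shows that $\dot\beta$ and $\dot A$ are regular from $\cZ^4$ to $H^4$.

\emph{Degree two.} Define
\begin{gather*}
f_2=\psi(\nabla\Phi-\dot A-\beta\times B),\qquad\theta_2=f_2+\nabla n_2,\\
\Delta n_2=-\dv f_2-\tfrac1{16}\psi^{-4}|P|^2-\tfrac12\psi^{-2}|B|^2-2\pi\rho\psi^{-3}|u|^2.
\end{gather*}
Then $f_2$, $\theta_2$ and $\nabla n_2$ are regular maps into $H^2$. The constraint \eqref{ham} holds at degree two by the choice of $n_2$. The curl and the divergence of $\psi^{-1}f_2$ give \eqref{eB} and \eqref{lapse} at degree two. From \eqref{FE} and $u=p-A$ we obtain
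\[
\dot u+v\cdot\nabla u=\psi^{-1}f_2+(v+\beta)\times B+u_j\nabla\beta^j+\tfrac32\psi^{-4}|u|^2\nabla\psi,
\]
which is the equation for $u$ at degree two.

Equation \eqref{eP} at degree two reads $\Delta k_2=\Theta$, where
\begin{multline*}
\Theta=\dot P-\Lie_\beta P-\psi^{-4}P^2\\
-\big[2\nabla^2n_2+8\psi^{-1}\nabla\psi\odot f_2-4\psi^{-2}B\otimes B+16\pi\rho\psi^{-3}u\otimes u\big]^\circ.
\end{multline*}
Because $\dot\beta,\dot\psi\in L^2$, every term of $\Theta$ is a sum of derivatives of $L^2$ functions and of functions in $L^{6/5}$. So $\Theta$ is a regular map into $\dot H^{-1}\cap H^1$, and $k_2=\Delta^{-1}\Theta$ has the required regularity. Moreover $\tr\Lie_\beta P=P\cdot L\beta=-\psi^{-4}|P|^2$, so $\tr\Theta=0$.

It remains to prove $\dv\Theta=0$. This follows from the Bianchi identity. Take the solution of \eqref{FE} through $z$, and define $\psi_2\in\dot H^1$ by $\nabla\psi_2=\QQ(\psi\theta_2)$. For a small parameter $s$ evaluate all fields at $\tau=st$. Consider the metric, electromagnetic field and dust for which the variables $(\psi,h,\alpha,\beta,\theta,B,\rho,u)$ take the values
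\[
\big(\psi+s^2\psi_2,\ \delta,\ 1+s^2n_2,\ s\beta,\ s^2\theta_2,\ sB,\ \rho,\ su\big).
\]
By \eqref{two} the slices have mean curvature $\cO(s^3)$, and $-2\psi K=sP+\cO(s^3)$. By construction, Maxwell's equations, the dust equations, the constraints and \eqref{lapse} hold up to $\cO(s^3)$, locally uniformly with all derivatives.

Let $\Sigma_{\mu\nu}$ be the difference of the two sides of Einstein's equation. Its spatial components are $\frac12s^2\Theta_{ij}+\cO(s^3)$, and its other components are $\cO(s^3)$. The Bianchi identity and the matter equations give $\nabla^\mu\Sigma_{\mu i}=\cO(s^3)$. To leading order the metric is \eqref{MP}, for which $N\sqrt{\det\gamma}\,\gamma^{ij}=\delta^{ij}$. Since $\Theta$ is trace-free,
\[
\nabla^\mu\Sigma_{\mu i}=\tfrac12s^2\psi^{-2}\partial_j\Theta_{ij}+\cO(s^3).
\]
Hence $\dv\Theta=0$, and so $\dv k_2=0$.\hfill$\Box$

\subsection{Matched initial data}\label{app-data}

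We prove Theorem \ref{thm2}(b). Compute $\psi_0$ and the first order fields from $(\bar\rho,\bar p)(0)$. We look for data of the form
\begin{gather*}
h=\delta,\qquad\rho=\bar\rho(0),\qquad u=\eps u_1,\qquad B=\eps B_1,\\
\psi=\psi_0+\phi,\qquad P=\eps P_1+L\xi.
\end{gather*}
They satisfy \eqref{gauge} and $p=\eps\bar p(0)$. In view of \eqref{first}, the constraints \eqref{gauss}--\eqref{ham} hold if
\begin{gather*}
\nabla\phi=\QQ(\psi\theta),\qquad\dv L\xi=-4(\psi\theta-\nabla\phi)\times B,\\
\theta=-\nabla\Delta^{-1}\Big(\tfrac12|\theta|^2+\tfrac1{16}\psi^{-4}|P|^2+\tfrac12\psi^{-2}|B|^2+4\pi\rho\psi^{-1}(\Gamma-1)\Big).
\end{gather*}
For $\theta$ small in $H^5$, the first line determines $\nabla\phi$ and $\nabla\xi$ in $H^5$. They vanish at $\theta=0$ and are Lipschitz in $\theta$, with constants $\cO(1)$ and $\cO(\eps)$. If $\|\theta\|_{H^5}\le\eps$, the bracket in the second line is $\cO(\eps^2)$ in $H^4\cap L^{6/5}$, and its Lipschitz constant in $\theta$ is $\cO(\eps)$. The contraction principle gives a solution with
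\[
\|(\theta,\nabla\phi,\nabla\xi)\|_{H^5}\le C\eps^2.
\]
The equation for $\theta$ gains one derivative, and the other two lose none. So the solution lies in $H^\infty$ and the data are admissible. They satisfy $X_5\le C\eps$ and $d_\eps(0)\le C\eps$, with $C$ depending only on $(\bar\rho,\bar p)(0)$.\hfill$\Box$

\end{document}
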